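\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A Short Proof of the High-Resolution Central Limit Theorem for Hermite Transforms of Spherical Gaussian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short and self-contained proof of the high-frequency central limit theorem of Marinucci and Peccati for Hermite transforms $H_q(T)$ of an isotropic Gaussian field $T$ on the sphere. Both of their criteria are covered: the necessary and sufficient one, stated with generalized Gaunt integrals, and the explicit one, stated with bridges of a random walk on the dual of $SO(3)$. The first is derived directly from the diagram formula. For the second, the original analysis of Wigner $6j$ symbols, carried out separately for $q=2$ and $q=3$, is replaced by one application of H\"older's inequality on $SO(3)$. The shorter argument works for every $q$, which proves their Conjecture A, and it turns the random walk criterion into an equivalence.
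\end{abstract}

\section{Introduction}

This paper concerns the harmonic coefficients of a Hermite polynomial of a Gaussian field on the unit sphere $\Sp$, and the question of when they become Gaussian at high frequency. The question comes from the statistical study of the Cosmic Microwave Background, and it was analysed by Marinucci and Peccati in \cite{MP}. Our purpose is to reach their main result by a simpler route. We first describe the result and the argument, and then compare the argument with earlier ones. Statements of \cite{MP} are numbered as in its arXiv version of July 2007.

\subsection{Framework and summary of the results}

Let $T$ be a real, centered, isotropic Gaussian field on $\Sp$ with unit variance. Let $H_q$ be the $q$th monic Hermite polynomial, and let $\{Y_{lm}\}$ be the usual complex spherical harmonics. Set
\begin{gather*}
a_{lm;q}=\int_{\Sp}H_q(T(x))\overline{Y_{lm}(x)}\,dx,\qquad
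\widetilde C^{(q)}_l=\E|a_{lm;q}|^2,\\
X_{lm}=(\widetilde C^{(q)}_l)^{-1/2}a_{lm;q}.
\end{gather*}
Fix $q\geq2$ and $m$, and let $l\to\infty$. The central limit theorem (CLT) of \cite{MP} for $X_{lm}$ has two parts.

\smallskip
\noindent(\textbf{I}) The CLT holds if and only if certain sums of products of four generalized Gaunt integrals are negligible with respect to the squared variance, which is itself computed explicitly \cite[Theorem 3]{MP}.

\smallskip
\noindent(\textbf{II}) For $q=2,3$ and $m=0$, this is the case whenever
\begin{equation}\label{uniform}
\lim_{l\to\infty}\ \max_{1\leq p\leq q-1}\ \sup_{j\geq0}\ \PP\{Z_p=j\mid Z_q=l\}=0,
\end{equation}
where $Z$ is a random walk on the dual of $SO(3)$ built from the power spectrum of $T$ \cite[Propositions 9 and 10]{MP}. The same statement for $q\geq4$ is left open there as Conjecture A.

\smallskip
We prove (\textbf{I}) in full as Theorem \ref{T:gaunt}. We prove a stronger form of (\textbf{II}) as Theorem \ref{T:walk}: for every $q$ and $m$, the CLT holds \textsl{if and only if} $\PP\{Z_1=j\mid Z_q=l\}\to0$ for each fixed $j$.

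The whole proof is organized around one number. To $X_{lm}$ we attach a symmetric function $u$ of $q$ variables. Splitting the variables into two groups turns $u$ into the kernel of an integral operator, and $\delta(u)$ is the largest norm of such an operator. The diagram formula shows that the CLT is equivalent to $\delta(u)\to0$, and the condition in (\textbf{I}) is a restatement of this. Next, each of these operators has a matrix whose entries involve a \textsl{single} coupling of two frequencies, however large $q$ is, with weights given by the bridges of $Z$. It remains to see that a Clebsch-Gordan coefficient is small when both coupled frequencies are large. This follows from H\"older's inequality.

We use the diagram formula, the method of moments, textbook identities for Wigner matrices, and the classical bound on Jacobi polynomials. We use no result of \cite{MP} and no limit theorem on Wiener chaos.

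\subsection{Relations with earlier work}

In \cite{MP}, part (\textbf{I}) is obtained by writing $X_{lm}$ as a multiple Wiener-It\^o integral and invoking the fourth moment theorem of Nualart and Peccati \cite{NP}, together with its complex version from \cite{MPab}. That theorem has since been reproved by Malliavin calculus \cite{NO}, by the product formula \cite{Nou}, and by tensor networks \cite[Appendix B]{Jones}. The ideas in our Lemma \ref{L:moments} belong to this line of work, and we claim no novelty for them. Its first point is the diagram method of \cite{BM}, in essentially the form used by Jones \cite{Jones}. Its second point is a weakened, complex form of the fourth moment identity of \cite{NP}. Norms such as $\delta$ are standard in the study of Gaussian chaos \cite{Lat}. For (\textbf{I}), our gain is thus one of means: real and complex coefficients are handled together, with no stochastic integrals, hypercontractivity or iterated couplings.

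The main shortening is in (\textbf{II}), which accounts for most of the technical work of \cite{MP}. There, sums of four Clebsch-Gordan coefficients are converted into $6j$ symbols and estimated with the help of Stirling's formula, and a further reduction is needed for $q=3$. All of this is replaced by Lemmas \ref{L:CG} and \ref{L:bridge} below. The walk $Z$ is that of \cite{MP}, and Lemma \ref{L:CG} plays the role of their Lemmas 7 and 8. The integral from which it starts is classical \cite[Ch. 4]{VMK}. On Abelian groups the analogue of (\ref{uniform}) is necessary and sufficient \cite{MPab}, and on the sphere a criterion in terms of the trispectrum is given in \cite{MPerg}. We know of no other proof of (\textbf{II}), and of none for $q\geq4$. We do not discuss the passage from Hermite polynomials to general subordinating functions, which is a truncation argument.

\subsection{Plan}

Section \ref{S:prel} contains the moment estimates, and Section \ref{S:CG} the estimate on Clebsch-Gordan coefficients. Parts (\textbf{I}) and (\textbf{II}) are proved in Sections \ref{S:gaunt} and \ref{S:walk}. Section \ref{S:appl} tests the criterion on three power spectra. The letter $\kappa$ denotes finite constants that depend only on their subscripts and may change from line to line.

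\section{Preliminaries on Hermite transforms of isotropic fields}\label{S:prel}

We work with a measurable version of $T$. As in \cite{MP}, its power spectrum $C_l=\E|a_{lm;1}|^2$ is assumed to be strictly positive for every $l\geq0$. Put $\gamma_l=(2l+1)C_l/4\pi$, so that $\sum_l\gamma_l=1$. If $P_l$ is the $l$th Legendre polynomial, the addition formula
\begin{equation}\label{addition}
\sum_{m=-l}^{l}Y_{lm}(x)\overline{Y_{lm}(y)}=\frac{2l+1}{4\pi}P_l(x\cdot y)
\end{equation}
shows that $T$ has covariance $K(x,y)=\sum_l\gamma_lP_l(x\cdot y)$. It also shows that
\[
e_x=\sum_{l,m}\sqrt{C_l}\,Y_{lm}(x)\,\overline{Y_{lm}}\ \in L^2(\Sp)
\]
is a real function, and that $\langle e_x,e_y\rangle=K(x,y)$. For a continuous $\phi:\Sp\to\mathbb{C}$, define
\[
X(\phi)=\frac1{\sqrt{q!}}\int_{\Sp}H_q(T(x))\phi(x)\,dx,\qquad
f_\phi=\int_{\Sp}e_x^{\otimes q}\,\phi(x)\,dx .
\]
We call the symmetric function $f_\phi\in L^2((\Sp)^q)$ the \textsl{kernel} of $X(\phi)$. Unlabelled norms are $L^2$ norms.

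For square-integrable functions $f,g$ of several variables, write $(f\otimes_pg)(t,t')=\int f(s,t)g(s,t')\,ds$, where $s\in(\Sp)^p$. By Cauchy-Schwarz, $\|f\otimes_pg\|\leq\|f\|\|g\|$. For a symmetric $f\in L^2((\Sp)^q)$ and $1\leq p\leq q-1$, let $\delta_p(f)$ be the norm of the operator
\[
R:L^2((\Sp)^p)\to L^2((\Sp)^{q-p}),\qquad Rv=\int f(s,\cdot)v(s)\,ds,
\]
and set $\delta(f)=\max_p\delta_p(f)$. Then $\delta$ is a norm, $\delta(\bar f)=\delta(f)$, and $\delta_p=\delta_{q-p}$. Moreover,
\begin{equation}\label{opnorm}
\|f\otimes_pg\|\leq\delta_p(f)\|g\|,\qquad \delta_p(f)^2\leq\|f\otimes_p\bar f\|.
\end{equation}
The first bound follows by applying $R$ to $g(\cdot,t')$ for each $t'$. The second holds because $f\otimes_p\bar f$ is the integral kernel of $RR^*$.

Consider now $n$ rows of $q$ points each. A \textsl{diagram} $\Lambda$ is a partition of these points into pairs, called edges, none of which lies within a row. The \textsl{diagram formula} \cite[Theorem 3.12]{Jan} says that, for jointly Gaussian standard variables $\xi_1,\dots,\xi_n$, the expectation $\E\prod_iH_q(\xi_i)$ is the sum over all diagrams of the product over edges of $\E\xi_i\xi_{i'}$, where $i,i'$ are the rows joined by the edge.

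Give each edge a variable in $\Sp$, and evaluate a symmetric function $f_i$ at the variables of row $i$. Let $V_\Lambda(f_1,\dots,f_n)$ be the integral of the product of the $f_i$. It can be computed by bringing in the factors one at a time, each time integrating out the variables shared with the previous factors. Hence, if rows $1$ and $2$ are joined by exactly $p$ edges,
\begin{equation}\label{CS}
|V_\Lambda(f_1,\dots,f_n)|\leq\|f_1\otimes_pf_2\|\prod_{i\geq3}\|f_i\|\leq\prod_{i\geq1}\|f_i\|,
\end{equation}
and likewise for any other two rows. Since $V_\Lambda(e_{x_1}^{\otimes q},\dots,e_{x_n}^{\otimes q})$ is the product over edges of $K(x_i,x_{i'})$, integrating the diagram formula gives
\begin{equation}\label{diagram}
\E\prod_{i=1}^nX(\phi_i)=(q!)^{-n/2}\sum_\Lambda V_\Lambda(f_{\phi_1},\dots,f_{\phi_n}).
\end{equation}
In particular, $\E X(\phi)\overline{X(\psi)}=\langle f_\phi,f_\psi\rangle$. The next lemma contains all the probability that we need.

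\begin{lemma}\label{L:moments}
Let $X=X(\phi)$ have kernel $f$, and let $N$ be standard Gaussian.
\begin{enumerate}
\item If $\phi$ is real, then $\big|\E X^n-\|f\|^n\E N^n\big|\leq\kappa_{n,q}\,\delta(f)\|f\|^{n-1}$ for all $n\geq1$.
\item For every $\phi$,
\[
\E|X|^4\geq2\|f\|^4+|\E X^2|^2+(q!)^{-2}\sum_{p=1}^{q-1}\|f\otimes_p\bar f\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. If two rows of $\Lambda$ are joined by exactly $p$ edges, with $1\leq p\leq q-1$, then $|V_\Lambda|\leq\delta(f)\|f\|^{n-1}$ by (\ref{opnorm}) and (\ref{CS}). In every other diagram the rows are matched in pairs, and $V_\Lambda=\|f\|^n$. There are $\E N^n$ matchings of the rows, and each comes from $(q!)^{n/2}$ diagrams.

2. Apply (\ref{diagram}) to $f,f,\bar f,\bar f$. If $a$ edges join rows $1$ and $2$, then $a$ edges join rows $3$ and $4$. The diagrams with a given $a$ therefore contribute a positive multiple of $\sum_\sigma\langle g\circ\sigma,g\rangle$, where $g=f\otimes_af$ and $\sigma$ runs over the permutations of its variables. This is nonnegative, since averaging over $\sigma$ is an orthogonal projection. So we may keep only $a=q$ and $a=0$.

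The diagrams with $a=q$ contribute $|\E X^2|^2$. A diagram with $a=0$ and with $p$ edges between rows $1$ and $3$ has value
\[
\int f(s,t)f(s',t')\overline{f(s,t')}\;\overline{f(s',t)}\,ds\,ds'\,dt\,dt'=\|f\otimes_p\bar f\|^2 .
\]
For each of $p=0$ and $p=q$ there are $(q!)^2$ such diagrams, of value $\|f\|^4$. For every other $p$ there is at least one.
\end{proof}

\section{Clebsch-Gordan coefficients: basic facts and one estimate}\label{S:CG}

The following identities can be found in \cite[Chs. 4, 5 and 8]{VMK}. The Clebsch-Gordan coefficient $C^{lm}_{jrks}$ is real, and it vanishes unless $r+s=m$ and $|j-k|\leq l\leq j+k$. Under the latter condition, $\sum_{r,s}(C^{lm}_{jrks})^2=1$. Gaunt's formula reads
\begin{equation}\label{gaunt}
\int_{\Sp}Y_{jr}Y_{ks}\overline{Y_{lm}}\,dx=\sqrt{\frac{(2j+1)(2k+1)}{4\pi(2l+1)}}\;C^{l0}_{j0k0}\,C^{lm}_{jrks}.
\end{equation}
The Wigner matrices $D^l(g)$, $g\in SO(3)$, are unitary. With respect to the Haar probability measure $dg$, their diagonal entries satisfy
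\begin{equation}\label{wigner}
D^j_{rr}D^k_{ss}=\sum_L(C^{L,r+s}_{jrks})^2D^L_{r+s,r+s},\qquad
\int D^L_{mm}\overline{D^l_{mm}}\,dg=\frac{\mathbf 1_{L=l}}{2l+1}.
\end{equation}
The middle Euler angle $\theta$ of $g$ has density $\frac12\sin\theta$ on $[0,\pi]$, and
\[
|D^l_{mm}(g)|=\big(\cos\tfrac\theta2\big)^{2|m|}\,\big|P^{(0,2|m|)}_{l-|m|}(\cos\theta)\big|,
\]
where $P_n^{(a,b)}$ is the Jacobi polynomial. For $a,b\geq0$, one has the classical bound
\[
\big(\sin\tfrac\theta2\big)^{a+1/2}\big(\cos\tfrac\theta2\big)^{b+1/2}\big|P^{(a,b)}_n(\cos\theta)\big|\leq\kappa_{a,b}\,(n+1)^{-1/2}.
\]
This is \cite[Theorem 7.32.2]{Sz} combined with $P_n^{(a,b)}(-z)=(-1)^nP_n^{(b,a)}(z)$; for $a=b=0$ it is Bernstein's inequality. Thus $|D^l_{mm}|\leq\kappa_m((2l+1)\sin\theta)^{-1/2}$. As $(\sin\theta)^{-1/2}$ is integrable on $[0,\pi]$, it follows that
\begin{equation}\label{L3}
\|D^l_{mm}\|_{L^3}\leq\kappa_m(2l+1)^{-1/2}.
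\end{equation}

\begin{lemma}\label{L:CG}
For all $j,r,k,s$ and all $l\geq|m|$,
\[
(C^{lm}_{jrks})^2\leq\kappa_m\,\big(2\min(j,k)+1\big)^{-1/6}.
\]
\end{lemma}

\begin{proof}
We may assume that $r+s=m$, $j\leq k$ and $l\leq j+k\leq2k$. By (\ref{wigner}) and H\"older's inequality,
\[
(C^{lm}_{jrks})^2=(2l+1)\int D^j_{rr}D^k_{ss}\overline{D^l_{mm}}\,dg
\leq(2l+1)\,\|D^j_{rr}\|_{L^6}\|D^k_{ss}\|_{L^2}\|D^l_{mm}\|_{L^3}.
\]
The last two norms are at most $\kappa_m(2l+1)^{-1/2}$, by $l\leq 2k$ and (\ref{L3}). Since $|D^j_{rr}|\leq1$, we have $\|D^j_{rr}\|_{L^6}^6\leq\|D^j_{rr}\|_{L^2}^2=(2j+1)^{-1}$.
\end{proof}

\smallskip
For $r=s=0$, the first identity in (\ref{wigner}) becomes
\begin{equation}\label{linear}
P_jP_k=\sum_l(C^{l0}_{j0k0})^2P_l .
\end{equation}
Hence $\sum_l(C^{l0}_{j0k0})^2=1$, and $(C^{l0}_{j0k0})^2/(2l+1)=\frac12\int_{-1}^1P_jP_kP_l$ is symmetric in $j,k,l$. It also follows that $K(x,y)^n=\sum_l\gamma^{(n)}_lP_l(x\cdot y)$, where
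\begin{equation}\label{conv}
\gamma^{(1)}_l=\gamma_l,\qquad\gamma^{(n+n')}_l=\sum_{j,k}\gamma^{(n)}_j\gamma^{(n')}_k(C^{l0}_{j0k0})^2 .
\end{equation}
Each $\gamma^{(n)}$ is a probability vector with strictly positive entries. Put
\[
c^{(n)}_l=\frac{4\pi\gamma^{(n)}_l}{2l+1},\qquad
u^{(n)}_{lm}=(c^{(n)}_l)^{-1/2}\int_{\Sp}e_x^{\otimes n}\,\overline{Y_{lm}(x)}\,dx .
\]
By (\ref{addition}), $\langle e_x^{\otimes n},e_y^{\otimes n}\rangle=K(x,y)^n=\sum_{l,m}c^{(n)}_lY_{lm}(x)\overline{Y_{lm}(y)}$. Consequently, \textsl{for each $n$ the family $\{u^{(n)}_{lm}\}$ is orthonormal}. In particular $\widetilde C^{(q)}_l=q!\,c^{(q)}_l$, and $X_{lm}$ has kernel $u^{(q)}_{lm}$.

\section{High-frequency CLTs: the criterion in terms of Gaunt integrals}\label{S:gaunt}

For a list $\beta=(l_1,m_1;\dots;l_n,m_n)$ of length $n$, write $C_\beta=C_{l_1}\cdots C_{l_n}$ and define the generalized Gaunt integral
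\[
\G\{\beta\}=\int_{\Sp}Y_{l_1m_1}\cdots Y_{l_nm_n}\,dx .
\]
It is real, because $Y_{lm}$ is a real function of the colatitude times $e^{\mathrm im\varphi}$, where $\varphi$ is the longitude. For $1\leq p\leq q-1$, set
\[
\Delta_p(l,m)=(\widetilde C^{(q)}_l)^{-2}\sum_{\alpha,\alpha'}C_\alpha C_{\alpha'}
\Big|\sum_\beta C_\beta\,\G\{\beta;\alpha;l,-m\}\,\G\{\beta;\alpha';l,-m\}\Big|^2,
\]
where $\beta$ runs over the lists of length $p$, and $\alpha,\alpha'$ over those of length $q-p$. Let $N_0$ be a standard real Gaussian variable. For $m\neq0$, let $N_m$ have independent real and imaginary parts, each of law $\mathcal N(0,1/2)$. The following is \cite[Theorem 3]{MP}.

\begin{theorem}\label{T:gaunt}
Fix $q\geq2$ and $m\in\mathbb Z$.

\textrm{1.} For every $l\geq|m|$, with $\beta$ running over the lists of length $q$,
\begin{align*}
\widetilde C^{(q)}_l&=q!\sum_\beta C_\beta\,|\G\{\beta;l,-m\}|^2\\
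&=\frac{4\pi\,q!}{2l+1}\sum_{l_1,\dots,l_q}\gamma_{l_1}\cdots\gamma_{l_q}\sum_{L_1,\dots,L_{q-2}}
\big(C^{L_10}_{l_10l_20}\,C^{L_20}_{L_10l_30}\cdots C^{l0}_{L_{q-2}0l_q0}\big)^2 .
\end{align*}
For $q=2$, the inner sum is the single term $(C^{l0}_{l_10l_20})^2$.

\textrm{2.} As $l\to\infty$, the following conditions are equivalent:
\begin{itemize}
\item[(\textbf{A})] $X_{lm}$ converges in law to $N_m$;
\item[(\textbf{B})] $\Delta_p(l,m)\to0$ for every integer $p$ with $q/2\leq p\leq q-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $u=u^{(q)}_{lm}$. Recall that $\overline{Y_{lm}}=(-1)^mY_{l,-m}$. By the definition of $e_x$, the coordinates of $u$ in the orthonormal basis $\overline{Y_{l_1m_1}}\otimes\cdots\otimes\overline{Y_{l_qm_q}}$ are
\[
(-1)^m\big(C_\beta/c^{(q)}_l\big)^{1/2}\,\G\{\beta;l,-m\}.
\]
The first formula in Point 1 is therefore the identity $\|u\|^2=1$. The second is (\ref{conv}), iterated. The same coordinates give
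\begin{equation}\label{Delta}
\Delta_p(l,m)=(q!)^{-2}\|u\otimes_p\bar u\|^2 .
\end{equation}
By (\ref{opnorm}), $\delta_p(u)^4\leq(q!)^2\Delta_p(l,m)\leq\delta_p(u)^2$. Since $\delta_p=\delta_{q-p}$, we obtain
\begin{equation}\label{Bdelta}
(\textbf{B})\quad\Longleftrightarrow\quad\delta(u^{(q)}_{lm})\to0 .
\end{equation}
Note also that $\E|X_{lm}|^2=1=\E|N_m|^2$, and that
\[
\E X_{lm}^2=(-1)^m\E X_{lm}\overline{X_{l,-m}}=\mathbf 1_{m=0}=\E N_m^2 .
\]

Assume (\textbf{B}), and let $\lambda\in\mathbb C$. The variable $\Re(\lambda X_{lm})$ has the same variance as $\Re(\lambda N_m)$. It has the form $X(\phi)$ with $\phi$ real, and its kernel satisfies $\delta(\Re(\lambda u))\leq|\lambda|\delta(u)\to0$. By Point 1 of Lemma \ref{L:moments}, its moments converge to those of $\Re(\lambda N_m)$. The method of moments and the Cram\'er-Wold device give (\textbf{A}).

Assume (\textbf{A}). By (\ref{CS}) and (\ref{diagram}), $\E|X_{lm}|^6$ is bounded in $l$. Hence $\E|X_{lm}|^4\to\E|N_m|^4=2+|\E N_m^2|^2$. Point 2 of Lemma \ref{L:moments} and (\ref{Delta}) now give $\sum_p\Delta_p(l,m)\to0$.
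\end{proof}

\smallskip
The multidimensional statement \cite[Theorem 5]{MP} needs no further tool. Let
\[
\overline T^{(q)}_l(x)=\sqrt{\frac{4\pi}{2l+1}}\sum_{m=-l}^lX_{lm}Y_{lm}(x)
\]
be the normalized $l$th frequency component of $H_q(T)$. Let $\overline T_l$ be that of $T$.

\begin{corollary}\label{C:fdd}
For every $x$, $\overline T^{(q)}_l(x)$ has the law of $X_{l0}$. Suppose that (\textbf{A}) holds for $m=0$, and fix $x_1,\dots,x_k\in\Sp$. Then the characteristic functions of $(\overline T^{(q)}_l(x_i))_{i\leq k}$ and $(\overline T_l(x_i))_{i\leq k}$ have a difference that tends to zero uniformly on compact sets. The distance between the two laws tends to zero in every metric for weak convergence.
\end{corollary}

\begin{proof}
By (\ref{addition}), $\overline T^{(q)}_l(x)=X(\phi)$ for a rotation $\phi$ of $(c_l^{(q)})^{-1/2}Y_{l0}$. This proves the first claim, and shows that the kernel of $\overline T^{(q)}_l(x)$ is a rotation of $u^{(q)}_{l0}$. So, for real $\lambda_i$, the kernel $f$ of $\sum_i\lambda_i\overline T^{(q)}_l(x_i)$ satisfies $\delta(f)\leq\sum_i|\lambda_i|\,\delta(u^{(q)}_{l0})\to0$. Both vectors have covariance matrix $(P_l(x_i\cdot x_{i'}))$. Every subsequence has a further subsequence along which this matrix converges. Along the latter, by Lemma \ref{L:moments}, both vectors converge in law to the same Gaussian vector. The two remaining claims follow.
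\end{proof}

\section{Explicit conditions: bridges of random walks}\label{S:walk}

\subsection{The walk and its bridges}

Following \cite{MP}, let $\{Z_n:n\geq1\}$ be the Markov chain on the nonnegative integers, viewed as the dual of $SO(3)$, with
\[
\PP\{Z_1=l\}=\gamma_l,\qquad\PP\{Z_{n+1}=l\mid Z_n=j\}=\sum_k\gamma_k(C^{l0}_{j0k0})^2 .
\]
By (\ref{linear}), one step of the chain multiplies a Legendre series by $\sum_k\gamma_kP_k$. Hence $Z_n$ has law $\gamma^{(n)}$, and the $n$-step transition probability from $j$ to $l$ is $\sum_k\gamma^{(n)}_k(C^{l0}_{j0k0})^2$. For $1\leq p\leq q-1$, the bridge probabilities are therefore
\begin{equation}\label{rho}
\rho_{p,l}(j):=\PP\{Z_p=j\mid Z_q=l\}=\frac{\gamma^{(p)}_j}{\gamma^{(q)}_l}\sum_k\gamma^{(q-p)}_k(C^{l0}_{j0k0})^2 .
\end{equation}
They control $\delta_p$ from both sides.

\begin{lemma}\label{L:bridge}
For $1\leq p\leq q-1$ and $l\geq|m|$,
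\[
\sup_j\frac{\rho_{p,l}(j)}{2j+1}\ \leq\ \delta_p(u^{(q)}_{lm})^2\ \leq\ \kappa_m\sum_j\frac{\rho_{p,l}(j)+\rho_{q-p,l}(j)}{(2j+1)^{1/6}} .
\]
\end{lemma}

\begin{proof}
By the definition of $u^{(n)}_{jr}$, the map $x\mapsto e_x^{\otimes n}$ has the harmonic expansion $\sum_{j,r}(c^{(n)}_j)^{1/2}Y_{jr}(x)u^{(n)}_{jr}$, which converges in $L^2(dx)$. Insert this in both factors of $e_x^{\otimes q}=e_x^{\otimes p}\otimes e_x^{\otimes(q-p)}$ and integrate against $\overline{Y_{lm}}$. By (\ref{gaunt}),
\begin{equation}\label{split}
u^{(q)}_{lm}=\sum_{j,k}w_{jk}\sum_{r+s=m}C^{lm}_{jrks}\;u^{(p)}_{jr}\otimes u^{(q-p)}_{ks},
\end{equation}
where
\[
w_{jk}=\big(\gamma^{(p)}_j\gamma^{(q-p)}_k/\gamma^{(q)}_l\big)^{1/2}\,C^{l0}_{j0k0}.
\]
Since the two families in (\ref{split}) are orthonormal, $\delta_p=\delta_p(u^{(q)}_{lm})$ is the operator norm of the matrix $(w_{jk}C^{lm}_{jrks})$, with rows $(j,r)$ and columns $(k,s)$. By (\ref{rho}),
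\[
\sum_kw_{jk}^2=\rho_{p,l}(j),\qquad\sum_jw_{jk}^2=\rho_{q-p,l}(k).
\]

Each row of the matrix has length at most $\delta_p$. The squared lengths of the $2j+1$ rows $(j,r)$ add up to $\rho_{p,l}(j)$. This gives the lower bound.

For the upper bound, note that the squared norm of a block matrix is at most the sum of the squared norms of its blocks, by Cauchy-Schwarz. The block $(j,k)$ has at most one nonzero entry in each row and column, because $r+s=m$. Its norm is thus the largest modulus of an entry. By Lemma \ref{L:CG},
\[
\delta_p^2\leq\sum_{j,k}w_{jk}^2\max_{r,s}(C^{lm}_{jrks})^2\leq\kappa_m\sum_{j,k}w_{jk}^2\big[(2j+1)^{-1/6}+(2k+1)^{-1/6}\big],
\]
which is the desired estimate.
\end{proof}

\subsection{The criterion for an arbitrary $q$}

In the next statement, $\widetilde C^{(1)}_l=C_l$.

\begin{theorem}\label{T:walk}
Fix $q\geq2$ and $m\in\mathbb Z$. As $l\to\infty$, conditions (\textbf{A}) and (\textbf{B}) of Theorem \ref{T:gaunt} are equivalent to each of the following:
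\begin{itemize}
\item[(\textbf{C})] $\PP\{Z_1=j\mid Z_q=l\}\to0$ for every fixed $j\geq0$;
\item[(\textbf{D})] $\widetilde C^{(q-1)}_{l+d}\big/\widetilde C^{(q)}_l\to0$ for every fixed $d\in\mathbb Z$.
\end{itemize}
In particular, the CLT holds for all $m$ or for none, and (\ref{uniform}) implies it for every $q\geq2$.
\end{theorem}

\begin{proof}
By (\ref{Bdelta}) and the lower bound in Lemma \ref{L:bridge}, (\textbf{B}) implies (\textbf{C}). Conversely, assume (\textbf{C}). For $2\leq p\leq q-1$, the Markov property gives
\[
\rho_{1,l}(0)\geq\PP\{Z_1=0\mid Z_p=j\}\,\rho_{p,l}(j)=\frac{\gamma_0\gamma^{(p-1)}_j}{\gamma^{(p)}_j}\,\rho_{p,l}(j).
\]
The last fraction is positive and does not depend on $l$. So $\rho_{p,l}(j)\to0$ for every $j$ and every $1\leq p\leq q-1$. Each $\rho_{p,l}$ is a probability vector, and $(2j+1)^{-1/6}\to0$ as $j\to\infty$. Hence the upper bound in Lemma \ref{L:bridge} tends to zero, and (\textbf{B}) follows from (\ref{Bdelta}).

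It remains to compare (\textbf{C}) and (\textbf{D}). For $l\geq j$, formula (\ref{rho}) reads
\[
\rho_{1,l}(j)=q\,\gamma_j\sum_{|d|\leq j}(C^{l0}_{j0,l+d,0})^2\;\frac{2(l+d)+1}{2l+1}\;\frac{\widetilde C^{(q-1)}_{l+d}}{\widetilde C^{(q)}_l},
\]
so (\textbf{D}) implies (\textbf{C}). For the converse, it is enough that $(C^{l0}_{j0,l+d,0})^2$ stay away from zero when $j=|d|$ and $l\to\infty$. The leading coefficient of $P_n$ is $2^nB_n$, where $B_n=4^{-n}\binom{2n}{n}$ is decreasing and at least $1/(2n+1)$. Comparing leading coefficients in (\ref{linear}) gives
\begin{equation}\label{edge}
(C^{j+k,0}_{j0k0})^2=\frac{B_jB_k}{B_{j+k}}\geq\frac1{2j+1}.
\end{equation}
This settles $d\leq0$. The case $d>0$ follows from the symmetry of $(C^{l0}_{j0k0})^2/(2l+1)$ in its three indices.
\end{proof}

\smallskip
\textbf{Remark.} The last assertion of Theorem \ref{T:walk} contains Propositions 9, 10 and 11 of \cite{MP}, as well as their Conjecture A.

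\section{Application: algebraic and exponential spectra}\label{S:appl}

We illustrate (\textbf{D}) for $q=2$. The first two examples recover the dichotomy found in \cite[Section 7]{MP}. By (\ref{conv}) and the symmetry just used,
\[
\widetilde C^{(2)}_l=\frac{8\pi}{2l+1}\sum_{j,k}\gamma_j\gamma_k(C^{l0}_{j0k0})^2=2\sum_{j,k}\gamma_jC_k(C^{k0}_{j0l0})^2 .
\]
For a lower bound, keep the terms with $k=l-j\geq l/2$ and use (\ref{edge}). For an upper bound, restrict the sum to $k\geq j$ at the cost of a factor $2$; this forces $k\geq l/2$. We obtain
\begin{equation}\label{twosided}
\frac1{4\pi}\sum_{j\leq l/2}C_jC_{l-j}\ \leq\ \widetilde C^{(2)}_l\ \leq\ 4\sup_{k\geq l/2}C_k .
\end{equation}

\textbf{Algebraic decay.} If $C_l\asymp(l+1)^{-\nu}$ with $\nu>2$, then $\widetilde C^{(2)}_l=O(C_l)$. Condition (\textbf{D}) fails at $d=0$, and so does the CLT.

\textbf{Exponential decay.} If $C_l\asymp(l+1)^\nu e^{-l}$ with $\nu\geq0$, the left side of (\ref{twosided}) is at least a positive constant times $lC_l$. Since $C_{l+d}\asymp C_l$ for fixed $d$, the CLT holds.

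\textbf{Faster decay.} Let $C_l$ be proportional to $e^{-l^3}$. The left side of (\ref{twosided}) is at least $\exp(-l^3/4-O(l))$, so the CLT holds again. However, (\ref{uniform}) fails. Indeed, consider the sum (\ref{conv}) for $\gamma^{(2)}_{2n}$. By (\ref{edge}), the term $j=k=n$ is at least a positive constant times $e^{-2n^3}$. Every other nonzero term with $j,k\leq2n$ has $j+k\geq2n$, hence $j^3+k^3\geq2n^3+6n$, and these terms add up to $O(n^4e^{-2n^3-6n})$. The terms with $\max(j,k)>2n$ add up to $O(e^{-8n^3})$. Therefore $\PP\{Z_1=n\mid Z_2=2n\}\to1$. In contrast with the Abelian case, the uniform condition (\ref{uniform}) is not necessary on the sphere.

\end{document}
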